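\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[all]{xy}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tria}{Tria}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Kbb}{\mathbb{K}}
\numberwithin{equation}{section}

\begin{document}
\title{From projective presentations to universal localisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marks and Vit\'oria proved that a ring epimorphism whose target is finitely presented of projective dimension at most one is homological exactly when it is a universal localisation. We give a short elementary proof, which reads off the universal property from a projective presentation of the target. The associated recollement of derived module categories is recovered as well.
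\end{abstract}
\maketitle

\section{Introduction}
A universal localisation, in the sense of Cohn and Schofield (\cite{Sch}), is the universal way of making some maps between finitely generated projective modules invertible. It is always a ring epimorphism $A\to B$ with $\Tor_1^A(B,B)=0$. A homological ring epimorphism, in the sense of Geigle and Lenzing (\cite{GL}), is one with $\Tor_i^A(B,B)=0$ for every $i>0$. Neither class contains the other (see example \ref{ex} and \cite{Ke2}).

Krause and \v{S}\v{t}ov\'{\i}\v{c}ek showed in \cite{KS} that the two classes agree when $A$ is hereditary. The main theorem of Marks and Vit\'oria (\cite{MV}, theorem 3.3) allows $A$ to be arbitrary and restricts $B$ instead. The purpose of this note is to give a simpler proof of it.

\medskip
\textbf{Theorem A} (Theorem \ref{main}) \textit{Suppose that a ring epimorphism $f:A\to B$ makes $B$ a finitely presented left $A$-module of projective dimension at most one. Then $f$ is a universal localisation precisely when it is homological.}
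\medskip

We know of two earlier proofs. The one in \cite{MV} resolves the cone of $f$ by a map $\sigma$ of projective modules and forms the universal localisation $A_\sigma$. It then shows, by separate computations with the kernel, image and cokernel of $f$, that $A_\sigma\otimes_Af$ is invertible, and it concludes by comparing the module categories of $A_\sigma$ and $B$. Chen and Xi (\cite{CX}, corollary 3.7) obtain a more general statement, for any finite resolution by finitely generated projectives, from recollements and their theory of generalised localisations.

We use the same map $\sigma$ as \cite{MV}, but check directly that $B$ has the universal property. If a ring $C$ inverts $\sigma$, then an $A$-linear map $B\to C$ is determined by its value at $1$, and this value can be prescribed freely. The map with $1\mapsto 1$ is then forced to be multiplicative. This needs no complexes or derived categories, no classification of ring epimorphisms by subcategories, and not even the existence of $A_\sigma$. The only result we quote for theorem A, beyond basic homological algebra, is the textbook characterisation of ring epimorphisms.

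The same calculation shortens the proof of the second theorem of \cite{MV} (theorem 4.1).

\medskip
\textbf{Theorem B} (Theorem \ref{main2}) \textit{Let $f$ be as in theorem A and homological, with cone $K_f$, and assume that $\Hom_A(\coker f,\ker f)=0$. Then $\Dcal(A)$ is a recollement of $\Dcal(B)$ and $\Dcal(\End_{\Dcal(A)}(K_f))$. When $B$ is projective over $A$, the ring $\End_{\Dcal(A)}(K_f)$ is the quotient of $A$ by the trace of $B$.}
\medskip

Deducing multiplicativity from the uniqueness of a linear extension is an old device, and we do not claim it as new. It underlies the ring structure on the reflection of a ring in a subcategory of modules (\cite{GdP}, \cite{GL}) and on localisations of abelian groups (\cite{CRT}). Our contribution is to observe that it replaces most of the earlier proofs of theorem A.

Section 2 fixes the terminology and reproves the classical vanishing of $\Tor_1$. Theorem A is proved in section 3 and theorem B in section 4. Section 5 shows by an example that our argument also applies to some epimorphisms that are not homological.

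\section{Epimorphisms and localisations of rings}
Rings and their homomorphisms are unital, and modules are left modules unless stated otherwise.

\subsection{Ring epimorphisms}
We need the following standard fact.

\begin{proposition}[\cite{St}, Proposition XI.1.2]\label{epi}
If $f:A\to B$ is an epimorphism in the category of rings, then multiplication $B\otimes_AB\to B$ is bijective, and every $A$-linear map between right $B$-modules is $B$-linear.
\end{proposition}

As in \cite{MV}, a ring epimorphism $f:A\to B$ is called \emph{finite} if the left $A$-module $B$ is finitely generated projective, and \emph{1-finite} if this module is finitely presented of projective dimension at most one.

\subsection{Universal localisations}
Let $\Sigma$ be a set of maps between finitely generated projective $A$-modules. A ring homomorphism $g:A\to C$ \emph{inverts} $\Sigma$ if $C\otimes_A\sigma$ is bijective for all $\sigma\in\Sigma$. In that case
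\begin{equation}\label{adj}
\Hom_A(\sigma,C)\cong\Hom_C(C\otimes_A\sigma,C)\quad\text{is bijective for all }\sigma\in\Sigma.
\end{equation}
A homomorphism $f:A\to B$ is the \emph{universal localisation} at $\Sigma$ if it inverts $\Sigma$ and every $g:A\to C$ that inverts $\Sigma$ equals $hf$ for a unique ring homomorphism $h:B\to C$.

The next lemma is due to Bergman and Dicks (\cite{BD}) and Schofield (\cite{Sch}, theorems 4.7 and 4.8). It gives the classical direction of theorem A, for which \cite{MV} also refers to \cite{Sch}. We include a version of the usual argument only to keep the note self-contained.

\begin{lemma}\label{tor}
If a ring epimorphism $f:A\to B$ is the universal localisation at a set $\Sigma$, then $\Tor_1^A(B,B)=0$.
\end{lemma}
\begin{proof}
Write $B=F/N$ with $F$ a free right $A$-module. We must show that $N\otimes_AB\to F\otimes_AB$ is injective. Pushing out along $N\to N\otimes_AB$ gives an exact sequence of right $A$-modules
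\[0\longrightarrow N\otimes_AB\overset{j}{\longrightarrow}E\longrightarrow B\longrightarrow 0\]
and a map $u:F\to E$ with $u(n)=j(n\otimes 1)$ for $n\in N$. The outer terms are right $B$-modules, so tensoring with either of them makes each $\sigma\in\Sigma$ bijective. Since projective modules are flat, the five lemma shows that $E\otimes_A\sigma$ is bijective too.

Let $C$ be the ring of additive endomorphisms of $E$, acting on the right. For finitely generated projective $L$, the natural map $C\otimes_AL\to\Hom_{\mathbb Z}(E,E\otimes_AL)$ is bijective, because it is so for $L=A$. Hence the action $A\to C$ inverts $\Sigma$ and extends to $B$. Now $j$ is $B$-linear by proposition \ref{epi}. The injective map $j$ is therefore the composite of $N\otimes_AB\to F\otimes_AB$ with $x\otimes b\mapsto u(x)b$, and the claim follows.
\end{proof}

\section{A direct criterion for universal localisation}
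The whole argument is contained in the following proposition, which has no hypothesis on projective dimension.

\begin{proposition}\label{key}
Let $f:A\to B$ be a ring epimorphism and let
\[P\overset{d}{\longrightarrow}Q\overset{\pi}{\longrightarrow}B\longrightarrow 0\]
be an exact sequence of $A$-modules with $P$ and $Q$ finitely generated projective and $B\otimes_Ad$ injective. Choose $q\in Q$ with $\pi(q)=1$. Then $f$ is the universal localisation at the map
\[\sigma:P\oplus A\longrightarrow Q,\qquad (p,a)\longmapsto d(p)+aq.\]
\end{proposition}
\begin{proof}
Since $B\otimes_AB\cong B$, tensoring with $B$ gives an exact sequence
\[0\longrightarrow B\otimes_AP\longrightarrow B\otimes_AQ\longrightarrow B\longrightarrow 0.\]
It is split by $b\mapsto b\otimes q$, which says that $f$ inverts $\sigma$.

Let $g:A\to C$ be any ring homomorphism that inverts $\sigma$. By (\ref{adj}), the map
\[\Hom_A(Q,C)\longrightarrow\Hom_A(P,C)\oplus C,\qquad\lambda\longmapsto(\lambda d,\lambda(q))\]
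is bijective. The $\lambda$ with $\lambda d=0$ correspond to the $A$-linear maps $B\to C$. Thus
\begin{equation}\label{star}
\text{for each $c\in C$, exactly one $A$-linear map $B\to C$ sends $1$ to $c$.}
\end{equation}
Let $h$ be the one with $h(1)=1$. By linearity, $hf=g$. For $b\in B$, the maps $x\mapsto h(xb)$ and $x\mapsto h(x)h(b)$ are $A$-linear and send $1$ to $h(b)$, so they coincide by (\ref{star}). Hence $h$ is a ring homomorphism. It is the only one with $hf=g$, as $f$ is an epimorphism.
\end{proof}

\begin{theorem}\label{main}
A 1-finite ring epimorphism $f:A\to B$ is a universal localisation precisely when it is homological.
\end{theorem}
\begin{proof}
Take a resolution $0\to P\overset{d}{\to}Q\to B\to 0$ by finitely generated projective $A$-modules. Then $\Tor_1^A(B,B)=\ker(B\otimes_Ad)$ and $\Tor_i^A(B,B)=0$ for $i\geq 2$. If $f$ is homological, proposition \ref{key} shows that it is a universal localisation. The converse follows from lemma \ref{tor}.
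\end{proof}

\begin{remark}
The first paragraph of the proof of proposition \ref{key} is an underived form of the step $B\otimes_A^{\mathbb L}K_f=0$ in \cite{MV}. The second paragraph replaces the rest of their proof. Applying $\Hom_A(-,C)$ to $\sigma$ produces the factorisation $h$ itself, so the kernel and the image of $f$ never have to be examined.
\end{remark}

Particular resolutions give the explicit localisations of \cite{MV} (corollaries 3.6 and 3.7).

\begin{corollary}\label{special}
Let $f:A\to B$ be a 1-finite homological ring epimorphism.
\begin{enumerate}
\item If $f$ is finite, it is the universal localisation at the module map $f$.
\item If $f$ is injective, it is the universal localisation at a projective resolution of $B/A$.
\item If $f$ is surjective, then $\ker f$ is finitely generated projective and $f$ is the universal localisation at $\ker f\to 0$.
\end{enumerate}
\end{corollary}
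\begin{proof}
For (1), take $P=0$, $Q=B$ and $q=1$, so that $\sigma=f$. For (2), take $d$ injective; then $\sigma$ is injective with cokernel $B/A$. For (3), Schanuel's lemma allows us to take $P=\ker f$, $Q=A$ and $q=1$. Up to the automorphism $(p,a)\mapsto(p,p+a)$ of its source, $\sigma$ is then the direct sum of $P\to 0$ and the identity of $A$.
\end{proof}

\begin{remark}
For finite dimensional algebras, Marks and \v{S}\v{t}ov\'{\i}\v{c}ek (\cite{MS}, \S4) give a related criterion without a bound on projective dimension. It is formulated with torsion classes and proved by silting theory.
\end{remark}

\section{The associated recollement}
Let $\Dcal(A)$ be the derived category of $A$-modules and let $K_f$ be the complex $f:A\to B$ in degrees $-1$ and $0$. Endomorphisms act on the right, so that $\End_A(A)=A$. The trace $\tau_B(A)$ is the sum of the images of all $A$-linear maps $B\to A$. We write $\Tria(K)$ for the smallest triangulated subcategory of $\Dcal(A)$ that contains $K$ and is closed under coproducts. As in \cite{MV}, two general results are used.
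\begin{enumerate}
\item[(a)] For a homological ring epimorphism $f:A\to B$, restriction $\Dcal(B)\to\Dcal(A)$ is part of a recollement whose third term is $\Tria(K_f)$ (\cite{NS}, \S4).
\item[(b)] If $K\in\Dcal(A)$ is compact and $\Hom_{\Dcal(A)}(K,K[i])=0$ for $i\neq0$, then there is a triangle equivalence $\Tria(K)\simeq\Dcal(\End_{\Dcal(A)}(K))$ (\cite{Ke1}, \S4.3 and \S9.1).
\end{enumerate}

\begin{theorem}\label{main2}
Let $f:A\to B$ be a 1-finite homological ring epimorphism. If $\Hom_A(\coker f,\ker f)=0$, then restriction along $f$ is part of a recollement
\[\xymatrix{\Dcal(B)\ar[r]&\Dcal(A)\ar@<1.5ex>[l]\ar@<-1.5ex>[l]\ar[r]&\Dcal(\End_{\Dcal(A)}(K_f)).\ar@<1.5ex>[l]\ar@<-1.5ex>[l]}\]
If $f$ is finite, then $\End_{\Dcal(A)}(K_f)\cong A/\tau_B(A)$ as rings.
\end{theorem}
\begin{proof}
Take $\sigma$ as in proposition \ref{key}, with $d$ injective. The projection $P\oplus A\to A$ and $\pi$ form a surjective chain map from $\sigma$ to $K_f$ with acyclic kernel $P\to d(P)$. So $K_f$ is compact, and for every module $X$ we have
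\[\Hom_{\Dcal(A)}(K_f,X[i])\cong
\begin{cases}\ker\Hom_A(\sigma,X)\cong\Hom_A(\coker f,X)&\text{if }i=0,\\ \coker\Hom_A(\sigma,X)&\text{if }i=1,\\ 0&\text{otherwise.}\end{cases}\]
For $X=B$ all these groups vanish by (\ref{adj}). The triangle $A\to B\to K_f\to A[1]$ therefore gives
\begin{equation}\label{self}
\Hom_{\Dcal(A)}(K_f,K_f[i])\cong\Hom_{\Dcal(A)}(K_f,A[i+1]).
\end{equation}
This group is zero for $i\neq-1,0$. For $i=-1$ it is $\Hom_A(\coker f,A)$, which equals $\Hom_A(\coker f,\ker f)$ because $\Hom_A(\coker f,B)=0$. The recollement now follows from (a) and (b).

If $f$ is finite, take $\sigma=f$. Then (\ref{self}) identifies $\End_{\Dcal(A)}(K_f)$ with $\coker\Hom_A(f,A)=A/I$, where $I=\{\lambda(1)\mid\lambda\in\Hom_A(B,A)\}$. Right multiplication by $a\in A$ on $K_f$ corresponds to the class of $a$, so this is an isomorphism of rings. Finally $I=\tau_B(A)$, since $\lambda(b)$ is the value at $1$ of the $A$-linear map $x\mapsto\lambda(xb)$.
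\end{proof}

\section{An example}
Proposition \ref{key} requires $B\otimes_Ad$ to be injective, but not $d$ itself. It therefore applies beyond theorem A, for instance to example 2.14 of \cite{MV}.

\begin{example}\label{ex}
Let $A$ be the path algebra over a field $\Kbb$ of $1\overset{\alpha}{\to}2\overset{\beta}{\to}3$ modulo the relation $\beta\alpha=0$. Put $P_i=Ae_i$ and $B=A/Ae_2A$. The minimal projective resolution of $B$ is
\[0\longrightarrow P_3\longrightarrow P_2\overset{d}{\longrightarrow}P_1\oplus P_3\longrightarrow B\longrightarrow 0.\]
As $B\otimes_AP_2=0$, the map $B\otimes_Ad$ is injective, and proposition \ref{key} exhibits $A\to B$ as a universal localisation. It is not homological, since $\Tor_2^A(B,B)\cong B\otimes_AP_3\cong\Kbb$.
\end{example}

\end{document}
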